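\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The size of unitary $N$-dilations]{The size of unitary $N$-dilations for three or more commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $k\ge3$ and consider $k$-tuples of commuting $n\times n$ matrices that have a unitary dilation. We prove that the dimension needed for a unitary $N$-dilation is of exact order $n^2N^k$ in the worst case, once $n$ exceeds a constant multiple of $k$. We also construct one tuple, independent of $N$, for which this dimension grows like $N^k$.
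\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $T=(T_1,\dots,T_k)$ be commuting contractions on a Hilbert space $H$. A tuple $U$ of commuting unitaries on a space $K\supseteq H$ is a \emph{unitary dilation} of $T$ if
\begin{equation}\label{eq:dil}
T^\alpha=P_HU^\alpha\big|_H
\end{equation}
for every multi-index $\alpha\in\N^k$. Such a dilation exists for $k=1$ by Sz.-Nagy \cite{SzN} and for $k=2$ by And\^o \cite{Ando}, but it may fail to exist for $k\ge3$ \cite{Parrott}. Unless the $T_j$ are already unitary, $K$ is infinite dimensional. For matrices this suggests asking for only finitely many of the identities \eqref{eq:dil}; see \cite{LS}. Put $\Delta_N=\{\alpha\in\N^k:\alpha_1+\dots+\alpha_k\le N\}$.

\begin{definition}
A tuple $U$ of commuting unitaries on $K\supseteq H$ is a \emph{unitary $N$-dilation} of $T$ if \eqref{eq:dil} holds for all $\alpha\in\Delta_N$. The least possible value of $\dim K$ is denoted by $d_N(T)$.
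\end{definition}

For $k=1$ and $\dim H=n$, Egerv\'ary \cite{Eg} proved that $d_N(T)\le n(N+1)$. McCarthy and Shalit \cite[Theorem 1.2]{MS} proved that a commuting $k$-tuple of contractive $n\times n$ matrices has a unitary dilation if and only if $d_N(T)<\infty$ for all $N$, and that in this case
\begin{equation}\label{eq:MS}
d_N(T)\le n^2(n+1)\binom{N+k}{k}+n .
\end{equation}
Their theorem was extended to other kinds of dilation in \cite{Cohen,DDSS,HL}. A factor of $n$ can be removed from \eqref{eq:MS} by the matrix Carath\'eodory theorem of Hartz and Lupini \cite[Section 2]{HL}; see also \cite[Theorem 5.1]{MaS}.

All of these bounds come from counting moments, and they ignore the fact that the moments $T^\alpha$ are powers of one tuple. Lower bounds for general truncated moment problems, such as those of \cite{dDK}, therefore say nothing about their sharpness. Indeed, the count can be very wasteful. If $k=2$ and neither matrix has a unimodular eigenvalue, the spectrum of the dilation can be placed on an algebraic curve independent of $N$ (see \cite{AM} and \cite[Remark 2.3]{MS}). Counting moments on that curve gives $d_N(T)=O(N)$. We show that for $k\ge3$ no such saving is possible.

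\subsection{The optimal dimension}
Let $D(n,k,N)$ be the maximum of $d_N(T)$ over all commuting $k$-tuples of $n\times n$ contractions that have a unitary dilation. The next result is proved in Section \ref{sec:worst}.

\begin{theorem}\label{thm:worst}
For all $k\ge3$, $n\ge10^4k$ and $N\ge1$,
\[
10^{-9}\,14^{-k}\,n^2\binom{N+k}{k}\ \le\ D(n,k,N)\ \le\ 2n^2\binom{N+k}{k}.
\]
In particular, for fixed $k$ the order of $D(n,k,N)$ is $n^2N^k$, uniformly in $n\ge 10^4k$ and $N\ge1$.
\end{theorem}

The upper bound holds for all $n$ and $k$ and is essentially contained in \cite{HL}. The new part is the lower bound.

\subsection{A single tuple}
The examples behind Theorem \ref{thm:worst} vary with $N$. This leaves room for every individual tuple to have slower growth, as in the case of two variables. A different construction, given in Section \ref{sec:fixed}, rules this out.

\begin{theorem}\label{thm:fixed}
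For every $k\ge3$ there are a $k$-tuple $T$ of commuting nilpotent contractive matrices and a constant $c_k>0$ such that $T$ has a unitary dilation and
\[
d_N(T)\ge c_kN^k\qquad\text{for all }N\ge1 .
\]
\end{theorem}

Let $\cP_N$ be the space of polynomials in $k$ variables of degree at most $N$. The proof of \eqref{eq:MS} passes through a cubature formula
\begin{equation}\label{eq:cub}
p(T)=\sum_{i=1}^Mp(w_i)A_i\quad(p\in\cP_N),\qquad w_i\in\T^k,\quad A_i\ge0 .
\end{equation}
Both of our proofs exhibit many linearly independent vectors $U^\gamma x$, $\gamma\in\Z^k$, for a single vector $x$. This is the usual way of bounding the number of nodes of a cubature formula from below \cite{Stroud}. By Naimark's theorem, \eqref{eq:cub} yields an $N$-dilation with at most $M$ joint eigenvalues, and then the vectors $U^\gamma x$ span at most $M$ dimensions. So we also get the following.

\begin{corollary}
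For the tuples constructed in Theorems \ref{thm:worst} and \ref{thm:fixed}, the same lower bounds hold for the number $M$ of points in any formula \eqref{eq:cub}.
\end{corollary}

\subsection{What remains open}
Some lower bound on $n$ is needed in Theorem \ref{thm:worst}. A tuple of scalars dilates to M\"obius functions of one variable, so $D(1,k,N)=O_k(N)$. We have not found the smallest admissible $n$, nor decided whether the factor $14^{-k}$ can be removed. We also do not know whether the lower bound of Theorem \ref{thm:worst}, including the factor $n^2$, can be attained by tuples independent of $N$.

Throughout, $e_1,\dots,e_k$ is the standard basis of $\Z^k$, $\one=e_1+\dots+e_k$, and $\Z^k$ is ordered coordinatewise. The coefficient of $z^\alpha$ in a polynomial $p$ is $\hat p(\alpha)$.

\section{Proof of Theorem \ref{thm:worst}}\label{sec:worst}

\subsection{The upper bound}
Compress the spectral measure of a unitary dilation to $H$, and diagonalize its density with respect to its trace. This shows that $(T^\alpha)_{\alpha\in\Delta_N}$ lies in the convex hull of the compact set
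\[
\{(w^\alpha vv^*)_{\alpha\in\Delta_N}: w\in\T^k,\ v\in H,\ \|v\|^2=n\}.
\]
The set lies in a real affine space of dimension less than $2n^2\binom{N+k}{k}$. By Carath\'eodory's theorem, $T^\alpha=\sum_{i=1}^Mw_i^\alpha v_iv_i^*$ for $\alpha\in\Delta_N$, with $M\le2n^2\binom{N+k}{k}$. The map $h\mapsto(\ip h{v_i})_i$ embeds $H$ isometrically in $\mathbb C^M$, and the diagonal unitaries given by the coordinates of the $w_i$ form an $N$-dilation.

\subsection{Matrices with prescribed moments}
The \emph{rank} of a linear functional $\Lambda$ on polynomials is the rank of the bilinear form $(p,q)\mapsto\Lambda(pq)$. It is subadditive, and it is at most $R$ if $\Lambda$ vanishes on an ideal of codimension $R$. All our examples come from the following application of Sarason's semi-invariant subspaces \cite{Sarason}.

\begin{proposition}\label{prop:model}
Let $V$ be a $k$-tuple of commuting unitaries on a Hilbert space $\cK$, and let $X\subset\cK$ be finite. Suppose that $\Lambda_{x,y}(p)=\ip{p(V)x}y$ has finite rank for all $x,y\in X$. Then there is a subspace $H\supseteq X$, with $\dim H\le\sum_{x,y}\rank\Lambda_{x,y}$, such that $T=P_HV|_H$ is a commuting tuple with unitary dilation $V$. Every unitary $N$-dilation $U$ of $T$ satisfies
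\begin{align}
\ip{p(U)x}y&=\ip{p(V)x}y &&(p\in\cP_N,\ x,y\in X),\label{eq:mom}\\
U^\alpha x&=V^\alpha x&&(\alpha\in\Delta_N,\ x\in X,\ V^\alpha x\in X).\label{eq:step}
\end{align}
If every $\Lambda_{x,y}$ vanishes on all monomials of large degree, then the $T_j$ are nilpotent.
\end{proposition}

\begin{proof}
Let $\cK_+$ be the closed invariant subspace generated by $X$. Let $\mathcal M\subseteq\cK_+$ be the common kernel of the functionals $v\mapsto\ip{p(V)v}y$, where $p$ is a polynomial and $y\in X$. For fixed $y$, their restrictions to the cyclic subspace of $x\in X$ span a space of dimension $\rank\Lambda_{x,y}$. Hence $H=\cK_+\ominus\mathcal M$ has at most the stated dimension.

The space $\mathcal M$ is invariant and orthogonal to $X$. So $X\subseteq H$, and $p\mapsto P_Hp(V)|_H$ is multiplicative. Both sides of \eqref{eq:mom} equal $\ip{p(T)x}y$. In \eqref{eq:step}, the two vectors have norm $\|x\|$ and inner product $\|x\|^2$, so they coincide. Finally, the last hypothesis gives $V_j^R\cK_+\subseteq\mathcal M$ for large $R$.
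\end{proof}

\subsection{Long steps at bounded cost}
Call $(\beta,\beta')\in\Z^k\times\Z^k$ a \emph{link of length} $M\ge1$ if $\beta'-\beta=Me_l-e_j$ for some $l\ne j$. Its \emph{foot} is the coordinatewise minimum of its endpoints,
\[
\omega=\beta-e_j=\beta'-Me_l .
\]
Consider a finite tree with at least one edge and with vertex set $B\subset\Z^k$ containing $0$. We call it \emph{admissible} if each edge, suitably oriented, is a link, and the only vertices lying above the foot of an edge are its two endpoints.

\begin{proposition}\label{prop:tree}
Let $k,N\ge3$, and let $B$ be the vertex set of an admissible tree with $R$ edges, all of length at most $N$. Let $Q\subset\Z^k$ be a finite set such that, for distinct $\gamma,\gamma'\in Q$, one of $\pm(\gamma-\gamma')$ lies in $B-B+\Delta_N$. Then there are a tuple $T$ with a unitary dilation, on a space of dimension at most $1000R$, and a vector $x_0$ in that space, such that the vectors $U^\gamma x_0$, $\gamma\in Q$, are linearly independent for every unitary $N$-dilation $U$ of $T$.
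\end{proposition}

The point is that the cost of an edge does not depend on its length. The functional $\hat p(Me_l)$ has rank $M+1$, but it is one term in the expansion of the rank one functional $\delta^{-2M}p(\delta^2e_l)$. The higher terms are small. The lower terms are large, and we place them on a surface where $z_l-z_j$ is so small that $(z_l-z_j)^M$ does not detect them. The idea is modelled on the three circles theorem.

\begin{proof}
\emph{The construction.} Fix $0<\delta\le1/2$, and put $\eps=\delta^4$ and $b(\zeta)=(\zeta+\eps)/(1+\eps\zeta)$. Let
\[
\cK=L^2(\T^k)\oplus\bigoplus_E(\cK_E\oplus\cK_E'),
\]
where $E$ runs over the edges. On $L^2(\T^k)$, and on $\cK'_E=L^2(\T^k)$, the operator $V_i$ is multiplication by $z_i$. Suppose that $E=(\beta,\beta')$ has $\beta'-\beta=Me_l-e_j$ and foot $\omega$. We take $\cK_E=L^2(\T^2)$, with variables $(t,\zeta)$, and let $V$ act there by the multiplications
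\[
V_l=t\,b(\zeta),\qquad V_j=t\zeta,\qquad V_i=\zeta\quad(i\ne l,j).
\]
Fix an index $i\ne l,j$; this is where $k\ge3$ is used. The polynomial
\[
q_E=z_lz_i(1+\eps z_i)-z_j(z_i+\eps)
\]
satisfies $q_E(V)=0$ on $\cK_E$. Put $A_E=\delta\eps^{-M}$, and define
\begin{align*}
s_E&=1,& f_E&=\frac{\delta t^M}{t-\delta^2},& c_E&=t\zeta&&\text{in }\cK_E,\\
s'_E&=\delta,& f'_E&=\frac{\delta z_l^{M+1}}{1-\delta^2z_l}&&&&\text{in }\cK'_E.
\end{align*}
For each edge $E$ and each vertex $\pi\in B$ put
\[
y_E=z^\omega+A_Es_E+s'_E,\qquad x_\pi=z^\pi+\sum_{E=(\beta,\pi)}(f_E+f'_E),
\]
where the monomials $z^\omega,z^\pi$ lie in the first summand of $\cK$. Let $X$ consist of the $x_\pi$, the $y_E$, and the vectors $V^\alpha c_E$, where $z^\alpha$ is $1$ or one of the four monomials of $q_E$.

\emph{The ranks.} Each $\Lambda_{x,y}$ is a sum of contributions from the summands of $\cK$. Consider first the pair $(y_E,x_{\beta'})$. The first summand contributes $\hat p(Me_l)$. On $\cK_E$, the average of $p(V)$ over $\zeta$ is $p(\eps te_l)$, and $f_E=\delta\sum_{-\infty<\nu<M}\delta^{2(M-1-\nu)}t^\nu$. Therefore
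\begin{align*}
A_E\ip{p(V)s_E}{f_E}&=\sum_{0\le\nu<M}\delta^{2(\nu-M)}\hat p(\nu e_l),\\
\ip{p(V)s'_E}{f'_E}&=\sum_{\nu>M}\delta^{2(\nu-M)}\hat p(\nu e_l).
\end{align*}
Adding the three contributions gives a functional of rank one:
\begin{equation}\label{eq:key}
\ip{p(V)y_E}{x_{\beta'}}=\delta^{-2M}p(\delta^2e_l).
\end{equation}

We now bound the other contributions. By admissibility, distinct vertices are incomparable, and so are the feet of distinct edges. No vertex lies below a foot, and a foot lies below only its own endpoints. So what remains from the first summand is $p(0)$ once for each vertex and each foot, and $\hat p(e_j)$ once for each edge. These have ranks $1$ and $2$. What remains from $\cK'_E$ is a multiple of $p(0)$ and a multiple of $p(\delta^2e_l)$, because $|f'_E|^2$ is a multiple of a Poisson kernel and $\ip{p(V)f'_E}{s'_E}=0$.

For $\cK_E$, let $\mathcal J$ be the ideal of the bidisc algebra generated by $t^3(t-\delta^2)$ and $\zeta^4b(\zeta)$. It has codimension $20$. We claim that $\ip{Fv}{v'}=0$ whenever $F\in\mathcal J$ and $v,v'$ are among the seven functions $s_E,f_E,V^\alpha c_E$, except when $(v,v')=(s_E,f_E)$.
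\begin{itemize}
\item If $v'\ne f_E$, then $v'$ is an inner function dividing $t^2\zeta^3b(\zeta)$. It is therefore orthogonal to $Fv$, which lies in $t^3H^2(\T^2)+L^2(\T)\otimes\zeta^4bH^2(\T)$.
\item If $v'=f_E$ and $v=V^\alpha c_E$, then $Fv$ is divisible by $\zeta$, while $v'$ does not depend on $\zeta$.
\item If $v=v'=f_E$, the inner product is a multiple of $F(\delta^2,0)=0$.
\end{itemize}
Thus $\cK_E$ makes at most $48$ further contributions, each of rank at most $20$. The sum of all the ranks is at most $1000R$. Let $T$ be given by Proposition \ref{prop:model}.

\emph{The dilations.} Let $U$ be a unitary $N$-dilation of $T$. The constants in $O(\delta)$ below depend only on $N$ and the tree. Note that $x_\pi=z^\pi+O(\delta)$ in $\cK$.

Fix an edge $E$ as above, and put $L=(U_l-U_j)^M$. By \eqref{eq:step}, $q_E(U)c_E=q_E(V)c_E=0$. So the spectral measure of $c_E$ with respect to $U$ is supported where $z_lz_i=z_jb(z_i)$. On that set $|z_l-z_j|=|b(z_i)-z_i|\le4\eps$, whence
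\[
A_E\|Lc_E\|\le4^M\delta .
\]
Expanding the square of the norm and using \eqref{eq:mom}, we also get
\[
\|U_jy_E-x_\beta-A_Ec_E\|=\|V_jy_E-x_\beta-A_Ec_E\|=O(\delta).
\]
Hence $Ly_E=LU_j^{-1}x_\beta+O(\delta)$. Now \eqref{eq:mom} and \eqref{eq:key}, with $p=(z_l-z_j)^M$, give
\[
\ip{LU_j^{-1}x_\beta}{x_{\beta'}}=1+O(\delta).
\]
We have $LU_j^{-1}=U^{\beta'-\beta}+P(U)$ for a polynomial $P\in\cP_{M-1}$ independent of $\delta$. By \eqref{eq:mom},
\[
\ip{P(U)x_\beta}{x_{\beta'}}=\ip{Pz^\beta}{z^{\beta'}}+O(\delta)=O(\delta).
\]
So $\ip{U^{\beta'-\beta}x_\beta}{x_{\beta'}}=1+O(\delta)$, and consequently $x_{\beta'}=U^{\beta'-\beta}x_\beta+O(\delta^{1/2})$. Following paths in the tree, we obtain $x_\pi=U^\pi x_0+O(\delta^{1/2})$ for all $\pi\in B$.

If $\gamma=\pi-\pi'+\alpha\ne0$, with $\pi,\pi'\in B$ and $\alpha\in\Delta_N$, it follows that
\[
\ip{U^\gamma x_0}{x_0}=\ip{U^\alpha x_\pi}{x_{\pi'}}+O(\delta^{1/2})=\ip{z^\gamma}1+O(\delta^{1/2})=O(\delta^{1/2}).
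\]
Thus the Gram matrix of $\{U^\gamma x_0:\gamma\in Q\}$ tends to the identity as $\delta\to0$, uniformly in $U$. Any sufficiently small $\delta$ will do.
\end{proof}

\subsection{Choosing the tree}

\begin{lemma}\label{lem:tree}
Let $k\ge3$, $m,r\ge1$ and $N\ge4km$. The hypotheses of Proposition \ref{prop:tree} can be met with $R\le4k+9r$ and $|Q|=(r+1)^2(m+1)^k$.
\end{lemma}

\begin{proof}
The tree has a spine and three arms. The spine is the path
\[
v_1=0,\qquad v_{j+1}=v_j+(m+1)e_j-e_{j+1}\quad(1\le j<k).
\]
For $a=1,2,3$ and $1\le i\le r$ put
\[
u_a=2km(e_1+e_2+e_3-3e_a),\qquad \sigma_{a,i}=iu_a+am\one .
\]
Arm $a$ will be a path through $v_a,\sigma_{a,1},\dots,\sigma_{a,r}$. The displacement $d$ from one of these points to the next has $-4km\le d_a\le-k$ and $0\le d_l\le4km$ for $l\ne a$. Moreover $d_{l_0}\ge2$ for some $l_0\ne a$. With $J=\{l:d_l>0\}$, we traverse $d$ by the steps
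\[
d_le_l-e_a\ \ (l\in J\setminus\{l_0\}),\qquad(d_{l_0}-1)e_{l_0}-e_a,\qquad e_{l_0}+(d_a+|J|)e_a .
\]
Each is a link of length at most $4km$, the last one being traversed backwards. Each step lowers coordinate $a$ and raises one other coordinate. The number of edges is $k-1+3(k+3(r-1))\le4k+9r$.

Let $B_a$ be the vertex set of arm $a$ if $a\le3$, and let $B_a=\{v_a\}$ if $a>3$. A vertex in $B_a$ other than $v_1=0$ has exactly one negative coordinate, the $a$th. If $a\ge2$, its first coordinate is positive. In particular the sets $B_a$ are disjoint, and we have a tree.

We check admissibility. The foot of a step $\pi\to\pi'$ on arm $a$ has the $a$th coordinate of $\pi'$ and the other coordinates of $\pi$. By the sign patterns just described, a vertex above it belongs to $B_a$. Vertices after $\pi'$ have too small an $a$th coordinate, and vertices before $\pi$ have some other coordinate too small. Similarly, a vertex above the foot $v_j-e_{j+1}$ of a spine edge belongs to $B_j\cup B_{j+1}$. This foot shares its $j$th coordinate with $v_j$ and its $(j+1)$st with $v_{j+1}$. These coordinates strictly decrease along the respective arms, so the vertex is $v_j$ or $v_{j+1}$.

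Now let
\[
Q=\{i_1u_1+i_2u_2+\gamma:\ 0\le i_1,i_2\le r,\ \gamma\in\{0,\dots,m\}^k\}.
\]
The listed points are distinct. A nonzero difference of two of them has the form $\lambda+\gamma$, where $\gamma\in[-m,m]^k$ and $\lambda=i_1u_1+i_2u_2$ with $|i_1|,|i_2|\le r$.

Suppose that $\lambda=0$. After a change of sign, the last nonzero coordinate of $\gamma$, say $\gamma_j$, is positive. Then $\gamma+v_j\in\Delta_N$, so $\gamma\in0-v_j+\Delta_N$.

Suppose that $\lambda\ne0$. Since $u_1+u_2+u_3=0$, we may subtract the median of $i_1,i_2,0$ from all three coefficients. This gives $\lambda=iu_a-i'u_{a'}$ with $a\ne a'$ and $0\le i,i'\le r$. Setting $\sigma_{a,0}=0$, we find
\[
\sigma_{a,i}-\sigma_{a',i'}=\lambda+hm\one,\qquad h\in\{\pm1,\pm2,\pm3\}.
\]
After a change of sign, $h<0$. Then $\gamma+|h|m\one\in\Delta_N$, so $\lambda+\gamma\in B-B+\Delta_N$.
\end{proof}

\subsection{The lower bound}
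The quantity $D(n,k,N)$ is nondecreasing in $N$. It is also nondecreasing in $n$, since an $N$-dilation of $T\oplus0$ is an $N$-dilation of $T$. Put $r=\lfloor n/(2\cdot10^4)\rfloor\ge1$. Then $1000(4k+9r)\le n$ and $(r+1)^2\ge10^{-9}n^2$.

If $N\ge4k$, take $m=\lfloor N/4k\rfloor$. Proposition \ref{prop:tree} and Lemma \ref{lem:tree} give $D(n,k,N)\ge(r+1)^2(m+1)^k$. This suffices, because
\[
\binom{N+k}{k}\le\Big(\frac{e(N+k)}k\Big)^k\le(5e)^k\Big(\frac N{4k}\Big)^k\le14^k(m+1)^k .
\]

If $N<4k$, then $\binom{N+k}{k}\le14^k$, and it is enough to prove $D(n,k,1)\ge(r+1)^2$. Let
\[
S=\{i(e_a-e_3):a=1,2,\ |i|\le r\}.
\]
Apply Proposition \ref{prop:model} in $L^2(\T^k)$ to $X=\{z^\beta:\beta\in S\cup(S+e_3)\}$. The ranks add up to at most $8|S|\le n$. The set $S\cup(S+e_3)$ is connected by unit steps, so \eqref{eq:step} gives $U^\beta1=z^\beta$ for $\beta\in S$ in every $1$-dilation. Let $Q$ consist of the points $i(e_1-e_3)+i'(e_2-e_3)$ with $0\le i,i'\le r$. Then $Q-Q\subseteq S-S$, so the $(r+1)^2$ vectors $U^\gamma1$, $\gamma\in Q$, are orthonormal. This proves Theorem \ref{thm:worst}. \qed

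\section{Proof of Theorem \ref{thm:fixed}}\label{sec:fixed}

We shall force every $N$-dilation to satisfy relations $h=g(w)\xi$ up to an exponentially small error, where $w$ is a monomial in $U$ and $g$ is a fixed irrational function. Negative powers of $w$ are well approximated by polynomial combinations of $1$ and $\overline{g(w)}$. So these relations control moments $\ip{U^\gamma\xi}\xi$ in which $\gamma$ has coordinates of both signs.

\subsection{Vectors with several positions}
Let $V$ be multiplication by the coordinates on $L^2(\T^k;\mathcal E)$, where $\mathcal E$ is a Hilbert space. Consider a finite labelled family of unit vectors; the same function may occur under two labels. Give each member $x$ a finite nonempty set $S_x\subset\Z^k$ of \emph{positions}. We assume that any two points of $S_x$ are joined by a sequence in $S_x$ whose consecutive terms are comparable.

\begin{proposition}\label{prop:pos}
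Suppose that for all members $x,y$ and all $\beta\in S_x$, $\beta'\in S_y$,
\begin{equation}\label{eq:fin}
\ip{V^{\alpha+\beta-\beta'}x}y\ne0\quad\text{for only finitely many }\alpha\in\N^k .
\end{equation}
Then there is a tuple $T$ of commuting nilpotent contractive matrices, having a unitary dilation, with the following property. For all large $N$, the space of any unitary $N$-dilation $U$ of $T$ contains unit vectors $\tilde x$, one for each member, such that
\begin{equation}\label{eq:vis}
\ip{U^\gamma\tilde x}{\tilde y}=\ip{V^\gamma x}y\qquad(\gamma\in S_x-S_y\pm\Delta_N).
\end{equation}
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:model} to the vectors $V^\beta x$, $\beta\in S_x$. For large $N$, \eqref{eq:step} shows that $\tilde x=U^{-\beta}V^\beta x$ does not depend on $\beta\in S_x$. Then \eqref{eq:mom} gives \eqref{eq:vis} with the plus sign. The minus sign follows by exchanging $x$ and $y$ and conjugating.
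\end{proof}

Write $\phi_{x,y}(z)=\ip{x(z)}{y(z)}_{\mathcal E}$. Either of the following conditions implies \eqref{eq:fin}:
\begin{enumerate}
\item[(a)] $\phi_{x,y}$ is a Laurent polynomial or belongs to the polydisc algebra;
\item[(b)] for some $i$, we have $\beta_i>\beta'_i$ and $\phi_{x,y}$ does not depend on $z_i$.
\end{enumerate}

\subsection{An outer function}
By the Fej\'er--Riesz theorem there is a polynomial $f$ with $|f(w)|^2=\frac12+\frac14\re w$ on $\T$. Define functions on $\T$ by
\[
\rho=1-|f|^2,\qquad s=\tfrac13\big(1+\rho-\sqrt{1-\rho+\rho^2}\,\big).
\]
Then $s$ is the smaller root of $3s^2-2(1+\rho)s+\rho=0$. Hence $0<s<\rho<1$ and $s^{-1}=(1-s)^{-1}+(\rho-s)^{-1}$. Let $g,g_1,g_2$ be outer functions with
\[
|g|^2=s,\qquad|g_1|^2=1-s,\qquad|g_2|^2=\rho-s .
\]
The moduli are positive and real analytic, so these functions are holomorphic and zero-free near the closed disc. On $\T$ we have
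\begin{equation}\label{eq:stat}
\big(|g_1|^{-2}+|g_2|^{-2}\big)\,\bar g=g^{-1}.
\end{equation}
This is a stationarity condition of the kind satisfied by extremal analytic discs \cite{Lempert}, here for an intersection of two ellipsoids. We use only the identity itself.

\begin{lemma}\label{lem:approx}
There is a constant $C_1\ge2$ such that, for each integer $\ell\ge1$, there are polynomials $p_0,p_1$ of degree at most $C_1\ell$, bounded by $C_1^\ell$ on $\T$, with
\[
|\bar w^{\,\ell}-p_0(w)-p_1(w)\overline{g(w)}|\le2^{-\ell}\qquad(w\in\T).
\]
\end{lemma}

\begin{proof}
Let $0<\kappa<\frac12$ satisfy $\kappa^2+\kappa^{-2}=50$. On $\T$,
\[
1-\rho+\rho^2=\tfrac34+\tfrac1{16}(\re w)^2=(8\kappa)^{-2}(1+\kappa^2w^2)(1+\kappa^2\bar w^2).
\]
Using principal square roots, put
\[
R=w(1+\kappa^2\bar w^2)^{1/2}=\frac{8\kappa\,\big(w(1+\rho)-3wg\bar g\big)}{(1+\kappa^2w^2)^{1/2}} .
\]
Since $w\rho$ is a polynomial, $R=F_0+F_1\bar g$ with $F_0,F_1$ holomorphic near the closed disc.

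The function $\psi=R-w$ satisfies $|\psi|\le\kappa^2$ on $\T$. From $R^2=w^2+\kappa^2$ we get $\bar w=\Phi(\psi)$, where $\Phi(\zeta)=2\zeta/(\kappa^2-\zeta^2)$ is holomorphic near $|\zeta|\le2\kappa^2$. By Cauchy's estimates, a Taylor polynomial $\Pi$ of $\Phi^\ell$, of degree $O(\ell)$ and with coefficients of size $e^{O(\ell)}$, satisfies $|\bar w^{\,\ell}-\Pi(\psi)|\le2^{-\ell-1}$.

Reducing by $R^2=w^2+\kappa^2$, write $\Pi(R-w)=P_0(w)+P_1(w)R$. The polynomials $P_0,P_1$ again have degree $O(\ell)$ and coefficients of size $e^{O(\ell)}$. Thus
\[
\Pi(\psi)=(P_0+P_1F_0)+P_1F_1\bar g .
\]
Replace $F_0$ and $F_1$ by Taylor polynomials whose degree is a large multiple of $\ell$. The additional error is at most $2^{-\ell-1}$.
\end{proof}

\subsection{The tuple}
The family consists of a constant unit vector $\xi\in\mathcal E$ and $k-1$ \emph{blocks}, numbered $j=0,\dots,k-2$. Block $j$ uses the variable $w=w_j$, where
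\[
w_0=\bar z_{k-1},\qquad w_j=z_1\cdots z_j\quad(1\le j\le k-2).
\]
Each block has its own constant vectors $\eta,\theta\in\mathcal E$. All of these, together with $\xi$, are taken orthonormal. The members of a block are $\eta_\pm=\eta$, $\theta_\pm=\theta$, and
\[
u=\frac{g_2(w)\eta+f(w)\theta}{g_1(w)},\qquad h_\pm=g(w)\xi\pm g_1(w)u .
\]
All have norm one at every point of $\T^k$. We write $h^j_\pm$ when the block needs to be named.

Positions are first assigned in $\Z^2$. With $P_\tau=(2\tau,-2\tau)$ and $P'_\tau=(2\tau+1,-2\tau)$, they are
\[
\begin{array}{c|l@{\qquad\quad}c|l}
\xi&P'_1,\ P'_2,\ P'_3,\ P'_4&u&P'_2,\ P'_3,\ (7,-4)\\
h_+&P_1,\ P_2,\ (2,-4)&h_-&P_3,\ P_4,\ (6,-8)\\
\eta_+&P'_1&\eta_-&P'_4\\
\theta_+&P_1,\ P'_1&\theta_-&P_4,\ P'_4 .
\end{array}
\]
Block $j$ transfers them to $\Z^k$ by the map
\[
(a,a')\longmapsto
\begin{cases}
ae_{j+1}+\big(a'-8(j-1)\big)e_k,&j\ge1,\\
-ae_1-a'e_k,&j=0 .
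\end{cases}
\]
The member $\xi$ receives four positions from every block. It also receives the \emph{connecting positions} $0$, $-9e_1$, and $9e_{j+1}$ for $1\le j\le k-2$. Every set $S_x$ is then connected in the required sense.

\begin{lemma}
This family satisfies \eqref{eq:fin}.
\end{lemma}

\begin{proof}
First let $\beta$ and $\beta'$ come from the same block $j\ge1$. The functions
\[
\phi_{h_\pm,\xi}=g,\quad\phi_{h_\pm,u}=\pm g_1,\quad\phi_{h_\pm,\eta}=\pm g_2,\quad\phi_{u,\eta}=\frac{g_2}{g_1},\quad\phi_{u,\theta}=\frac f{g_1}
\]
are holomorphic in $w_j$, and $\phi_{h_\pm,\theta}=\pm f$ is a polynomial. So (a) covers all ordered pairs $(x,y)$ except the following:
\begin{itemize}
\item $y=h_\pm$ and $x\in\{\xi,u,\eta_+,\eta_-,h_\mp\}$;
\item $y=u$ and $x\in\{\eta_+,\eta_-,\theta_+,\theta_-\}$.
\end{itemize}
For these pairs the table shows that $\beta\not\le\beta'$. As $\phi_{x,y}$ depends on neither $z_{j+1}$ nor $z_k$, condition (b) holds.

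Replacing $V$ by $V^{-1}$ and all positions by their negatives turns \eqref{eq:fin} for $(x,y)$ into \eqref{eq:fin} for $(y,x)$. Block $0$ arises from block $1$ by this operation and a permutation of the coordinates, so it is covered too.

Now suppose that $\beta$ and $\beta'$ do not come from the same block. Then $\phi_{x,y}=0$ unless $x$ and $y$ are both among $\xi$ and the $h^j_\pm$. In that case $\phi_{x,y}=G_x\overline{G_y}$, where $G_\xi=1$ and $G_{h^j_\pm}=g(w_j)$. There are three cases.
\begin{itemize}
\item Let $y=h^j_\pm$ with $j\ge1$. If $\beta$ is a connecting position or comes from a block $i<j$, then $\beta_k>\beta'_k$. If it comes from a block $i>j$, then $\beta_{i+1}>0=\beta'_{i+1}$, and $\phi_{x,y}$ does not depend on $z_{i+1}$. Either way (b) holds.
\item If $x=h^0_\pm$, then $\beta_k>0\ge\beta'_k$, and (b) holds.
\item Otherwise $G_x$ and $\overline{G_y}$ both belong to the polydisc algebra, and (a) holds.\qedhere
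\end{itemize}
\end{proof}

\subsection{The dimension of an $N$-dilation}
Let $T$ be given by Proposition \ref{prop:pos}, let $N$ be large, and let $U$ be a unitary $N$-dilation of $T$. All constants below depend only on $k$. From now on $w_j$ denotes the corresponding monomial in $U$.

\begin{lemma}\label{lem:rel}
There is $\sigma>0$ such that, in each block $j$, the vector $\tilde h^j=\frac12(\tilde h_++\tilde h_-)$ satisfies $\|\tilde h^j-g(w_j)\tilde\xi\|=O(e^{-\sigma N})$.
\end{lemma}

\begin{proof}
Evaluate all functions at $w=w_j$, and put
\[
\Sigma_\pm=\big\|g_1^{-1}(\tilde h_\pm-g\tilde\xi\mp g_1\tilde u)\big\|^2+\big\|g_2^{-1}(\tilde h_\pm-g\tilde\xi\mp g_2\tilde\eta_\pm\mp f\tilde\theta_\pm)\big\|^2 .
\]
The same expression formed from $V$ and the original vectors is zero. We expand both expressions and compare them term by term. By \eqref{eq:stat}, the terms that pair $\tilde h_\pm$ with $\tilde\xi$, $\tilde u$ or $\tilde\eta_\pm$ add up to
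\begin{equation}\label{eq:cross}
-2\re\Big(\ip{g^{-1}\tilde h_\pm}{\tilde\xi}\pm\ip{g_1^{-1}\tilde h_\pm}{\tilde u}\pm\ip{g_2^{-1}\tilde h_\pm}{\tilde\eta_\pm}\Big).
\end{equation}
Every other term has the form $\ip{F\tilde x}{\tilde y}$, where $F$ is real analytic on $\T$ and the members $x,y$ have a position in common.

Let $N'=\lfloor(N-1)/k\rfloor$. If $x$ and $y$ share a position, then \eqref{eq:vis} applies to $\ip{w^\nu\tilde x}{\tilde y}$ for $|\nu|\le N'$. If $x$ has the position $P_\tau$ and $y$ has the position $P'_\tau$, it applies for $0\le\nu\le N'$. (For block $0$, use the minus sign in \eqref{eq:vis}.) The three pairs in \eqref{eq:cross} are of the second kind, and $g^{-1},g_1^{-1},g_2^{-1}$ contain only nonnegative powers of $w$.

So the two expansions can differ only through Fourier coefficients of index $|\nu|>N'$ of finitely many fixed real analytic functions. Hence $\Sigma_\pm=O(e^{-2\sigma N})$ for some $\sigma>0$. In particular $\tilde h_\pm=g\tilde\xi\pm g_1\tilde u+O(e^{-\sigma N})$, and averaging over the sign finishes the proof.
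\end{proof}

Put $\ell=\lfloor\sigma'N\rfloor$, where $\sigma'>0$ is a small constant. Take $p_0,p_1$ from Lemma \ref{lem:approx}, and set
\[
\chi_j=p_0(w_j)^*\tilde\xi+p_1(w_j)^*\tilde h^j .
\]
For $\sigma'$ small enough, the two lemmas give
\begin{equation}\label{eq:chi}
\|w_j^\ell\tilde\xi-\chi_j\|\le2^{-\ell}+O(C_1^\ell e^{-\sigma N})=O(2^{-\ell}).
\end{equation}

Let the integer $L\ge1$ bound the absolute values of the coordinates of all differences of positions. For $\alpha\in\Delta_{N-kL}$ we have
\begin{align}
\ip{U^\alpha\tilde\xi}{\tilde\xi}=\ip{U^\alpha\tilde\xi}{\tilde h^j}&=0&&\text{if }j\ge1\text{ and }\alpha\ge e_{j+1},\label{eq:z1}\\
\ip{U^\alpha\tilde x}{\tilde y}&=0&&\text{for all members }x,y,\text{ if }\alpha\ge L\one.\label{eq:z2}
\end{align}
Indeed, \eqref{eq:vis} applies in both cases; for the first, note that $P'_\tau-P_\tau$ corresponds to $e_{j+1}$. The moments for $V$ vanish because the relevant function $\phi$ does not depend on $z_{j+1}$ in the first case, or on $z_k$ in the second. We take $\sigma'$ so small that $(2+C_1)k\ell\le N-kL$. This ensures that all the exponents below lie in $\Delta_{N-kL}$.

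Let $Q=L\Z^k\cap[0,\ell-L]^k$, and let $\gamma\ne0$ belong to $Q-Q$. We claim that
\begin{equation}\label{eq:small}
\ip{U^\gamma\tilde\xi}{\tilde\xi}=O(2^{-\ell}).
\end{equation}
We may assume that the last nonzero coordinate $\gamma_i$ is positive. If $i=1$, the inner product is zero by \eqref{eq:vis}.

If $i=j+1$ with $1\le j\le k-2$, put $\alpha=\gamma+\ell(e_1+\dots+e_j)\ge e_{j+1}$. By \eqref{eq:chi},
\[
\ip{U^\gamma\tilde\xi}{\tilde\xi}=\ip{U^\alpha\tilde\xi}{w_j^\ell\tilde\xi}=\ip{U^\alpha\tilde\xi}{\chi_j}+O(2^{-\ell}),
\]
and $\ip{U^\alpha\tilde\xi}{\chi_j}=0$ by \eqref{eq:z1}.

If $i=k$, put $\alpha=\gamma+\ell(e_1+\dots+e_{k-1})\ge L\one$. By \eqref{eq:chi},
\[
\ip{U^\gamma\tilde\xi}{\tilde\xi}=\ip{U^\alpha w_0^\ell\tilde\xi}{w_{k-2}^\ell\tilde\xi}=\ip{U^\alpha\chi_0}{\chi_{k-2}}+O(2^{-\ell}).
\]
Since $w_0=U_{k-1}^*$, the operators $p_0(w_0)^*$ and $p_1(w_0)^*$ are polynomials in $U_{k-1}$. So $\ip{U^\alpha\chi_0}{\chi_{k-2}}=0$ by \eqref{eq:z2}. This proves \eqref{eq:small}.

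The Gram matrix of the unit vectors $U^\gamma\tilde\xi$, $\gamma\in Q$, has at most $\ell^k$ rows, and its off-diagonal entries are $O(2^{-\ell})$. For large $N$ it is therefore invertible, and
\[
d_N(T)\ge|Q|=\lfloor\ell/L\rfloor^k\ge c_kN^k .
\]
Decreasing $c_k$ takes care of the finitely many remaining values of $N$. This proves Theorem \ref{thm:fixed}. \qed

\end{document}
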